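\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\err}{\mathsf{err}}
\DeclareMathOperator{\offdiag}{offdiag}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp Error Bounds for \\ Randomized Joint Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
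\maketitle

\begin{abstract}
Randomized joint diagonalization (RJD) uses the eigenvectors of a Gaussian linear combination of $d$ symmetric $n\times n$ matrices as approximate eigenvectors for all of them. For matrices within distance $\epsilon$ of a commuting family, He and Kressner proved that the off-diagonal error exceeds $R\epsilon$ with probability $\Ocal(n^{3.5}d/R)$. We prove that this probability is at most $94\,n/R$. The bound does not depend on $d$, needs no eigenvalue gap, and holds for every $\epsilon$. It is optimal up to the constant: For all $n,d\ge2$ and all $R$, the worst-case probability is at least $\min\{1,0.3\,n/R\}$. The same results hold for Hermitian matrices and answer a question of He and Kressner on the randomized diagonalization of normal matrices. Our proof lets the coefficients of the linear combination become complex and applies Harnack's inequality to the imaginary parts of the eigenvalues.
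\end{abstract}

\section{Introduction}

Commuting real symmetric matrices $A_1,\ldots,A_d\in\R^{n\times n}$ share an orthonormal basis of eigenvectors. Computing such a basis, a task known as joint diagonalization (JD), is a step in blind source separation~\cite{CardosoSouloumiac} and in learning latent variable models~\cite{Anandkumar}, among other applications. The available data usually consists of perturbed matrices $\tilde A_k=A_k+E_k$, with symmetric $E_k$ such that
\begin{equation}\label{eq:noise}
 \big(\|E_1\|_F^2+\cdots+\|E_d\|_F^2\big)^{1/2}\le\epsilon .
\end{equation}
For such a \emph{nearly commuting} family, one looks for an orthogonal matrix $\tilde Q$ whose off-diagonal error
\begin{equation}\label{eq:err}
 \err(\tilde Q):=\Big(\sum_{k=1}^d\big\|\offdiag(\tilde Q^*\tilde A_k\tilde Q)\big\|_F^2\Big)^{1/2}
\end{equation}
is not much larger than $\epsilon$.

\emph{Randomized joint diagonalization} (RJD) takes for $\tilde Q$ an eigenvector matrix of $\mu_1\tilde A_1+\cdots+\mu_d\tilde A_d$, with independent standard normal coefficients $\mu_k$. He and Kressner~\cite{HK} showed that this simple method is robust; see also the surveys~\cite{EKN,KireevaTropp}. The earlier guarantees closest to our work are of three kinds:
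\begin{itemize}
\item \emph{Bounds without gap.} The main result of~\cite[Theorem 3.6]{HK} states that
\begin{equation}\label{eq:old}
 \Prob\big(\err(\tilde Q)>R\epsilon\big)\le\frac{6}{\sqrt\pi}\,\frac{n^{3.5}d}{R-1},\qquad R>1,
\end{equation}
for every nearly commuting family. We are not aware of a better bound in this generality. In~\cite{HKnormal}, the bound is carried over to the diagonalization of normal matrices, and tightening the factor $n^{3.5}$ is posed as an open question.

\item \emph{Bounds with gap.} If the commuting family has $m$ distinct joint eigenvalues and $R\epsilon$ is small compared to their separation, then $n^{3.5}d$ can be replaced by $m^2d$; see~\cite[Section 3.2]{HK}.

\item \emph{Bounds for related methods.} For a randomized method that diagonalizes positive definite families by congruence, a factor $m^2d^2$ is obtained in~\cite[Theorem 15]{HKsdc}. Sutton~\cite{Sutton} analyzes a deterministic JD method for $d=2$.
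\end{itemize}

In this paper, we determine the worst-case failure probability of RJD up to an absolute constant. Our main result (Theorem~\ref{thm:main}) and a matching example (Theorem~\ref{thm:lower}) show that
\begin{equation}\label{eq:new}
 \min\Big\{1,\frac{0.3\,n}{R}\Big\}\ \le\ \sup\,\Prob\big(\err(\tilde Q)>R\epsilon\big)\ \le\ \frac{94\,n}{R}
\end{equation}
for all $n,d\ge2$ and $R>0$. The supremum is taken over all commuting families, all $\epsilon>0$, and all perturbations satisfying~\eqref{eq:noise}. Thus, the right exponent of $n$ is $1$, and the number of matrices plays no role. For $m=n$, the upper bound is of smaller order even than the earlier bound that assumes a gap.

Section~\ref{sec:rjd} recalls the algorithm and gives a deterministic error bound. The upper bound in~\eqref{eq:new} is proved in Section~\ref{sec:analysis} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:normal} applies both to normal matrices.

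\subsection{Union bound vs averaging}

RJD loses accuracy when two eigenvalues of the linear combination nearly collide. The analysis in~\cite{HK} excludes each of the up to $n(n-1)/2$ collisions by a union bound, and it allows each of them to amplify the whole perturbation. As we show in Theorem~\ref{thm:quadratic}, a union bound can be made to give the factor $n^2$. To get the factor $n$, one has to use that the perturbation is shared among the collisions. This is visible in a first-order expansion, but without a gap such an expansion is not valid.

We therefore work with a pencil $\tilde A+z\tilde B$ for complex $z$. The imaginary parts of its eigenvalues define a nonnegative superharmonic function on the upper half-plane, whose normal derivative on the real line controls the off-diagonal error. The value of this function at the single point $z=\iu$ bounds its average along horizontal lines close to the real line, and this accounts for all collisions at once. A Gaussian rotation then reduces $d$ matrices to two.

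Several of the ideas involved have a history. Subharmonicity of spectral quantities goes back to Vesentini; see~\cite[Section 6.4]{Ransford}. Imaginary parts of the eigenvalues of Hermitian pencils also give the density of Hein\"avaara's tracial joint spectral measure~\cite{Heinavaara}, which suggested looking at them here, although we use no result from that work. The rotation is the device used by Maurey and Pisier to prove Gaussian concentration~\cite{Pisier}.

\subsection{Notation and eigenvalue vectors}

Our proofs apply equally to real symmetric and complex Hermitian matrices, and we state the results for the latter. The imaginary unit is denoted by $\iu$, and $\Im M:=(M-M^*)/(2\iu)$ for a square matrix $M$. The eigenvalues $\lambda_1(M),\ldots,\lambda_n(M)$ are counted with algebraic multiplicity. We write $\offdiag(M)$ for $M$ with its diagonal set to zero, and $|S|$ for the Lebesgue measure of $S\subset\R$. A \emph{standard Cauchy} random variable has density $1/(\pi(1+x^2))$.

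Following~\cite{HK}, we call $\Lambda\in\R^d$ an \emph{eigenvalue vector} of a commuting family $\Acal=\{A_k\}_{k=1}^d$ if there is $v\ne0$ such that, for every $k$, $v$ is an eigenvector of $A_k$ for the $k$th entry of $\Lambda$. For $\mu\in\R^d$ we set $A(\mu):=\sum_k\mu_kA_k$, and we define $E(\mu)$ and $\tilde A(\mu)$ in the same way. The eigenvalues of $A(\mu)$ are the numbers $\langle\mu,\Lambda\rangle$.

\section{The RJD algorithm}\label{sec:rjd}

\subsection{The algorithm}

Algorithm~\ref{alg:rjd} is the method from~\cite{HK}, without any modification. As in that work, we assume exact arithmetic and perturbations that do not depend on the random coefficients. In the case of multiple eigenvalues, any (measurable) rule for choosing orthonormal eigenvectors may be used.

\begin{algorithm}[ht]
\caption{Randomized Joint Diagonalization (RJD)~\cite{HK}}\label{alg:rjd}
\textbf{Input:} Hermitian $n\times n$ matrices $\tilde A_1,\ldots,\tilde A_d$, number of trials $L$.\\
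\textbf{Output:} Unitary matrix $\tilde Q$ (orthogonal if the input is real).
\begin{algorithmic}
\FOR{$l=1$ to $L$}
\STATE Sample $\mu\sim\mathcal N(0,I_d)$, independently of the previous trials.
\STATE Compute a unitary eigenvector matrix $\tilde Q_l$ of $\tilde A(\mu)$.
\ENDFOR
\RETURN a matrix $\tilde Q\in\{\tilde Q_1,\ldots,\tilde Q_L\}$ with the smallest error~\eqref{eq:err}.
\end{algorithmic}
\end{algorithm}

The event $\err(\tilde Q)>R\epsilon$, which we call \emph{failure}, occurs if and only if all trials fail. Hence, the failure probability for $L$ trials is the $L$th power of the one for a single trial, and we take $L=1$ in all proofs.

\subsection{Error for a fixed linear combination}

The following bound is deterministic. It avoids the perturbation theory of invariant subspaces and therefore does not require $E(\mu)$ to be small.

\begin{lemma}\label{lem:det}
Let $\Lambda_1,\ldots,\Lambda_m$ be the distinct eigenvalue vectors of $\Acal$, and let $\mu\in\R^d$ and $C\ge0$ satisfy $\|\Lambda_j-\Lambda_l\|_2\le C|\langle\mu,\Lambda_j-\Lambda_l\rangle|$ for all $j,l$. If~\eqref{eq:noise} holds and the unitary matrix $\tilde Q$ diagonalizes $\tilde A(\mu)$, then
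\[
 \err(\tilde Q)\le\epsilon+C\|E(\mu)\|_F .
\]
\end{lemma}
\begin{proof}
Let $q$ be a column of $\tilde Q$, with $\tilde A(\mu)q=\theta q$. Let $p_j$ be the squared norm of the orthogonal projection of $q$ onto the common eigenspace for $\Lambda_j$, so that $\sum_jp_j=1$. Writing variances as sums over pairs, we get
\begin{align*}
 \sum_k\|A_kq-(q^*A_kq)q\|_2^2
 &=\frac12\sum_{j,l}p_jp_l\|\Lambda_j-\Lambda_l\|_2^2
 \le\frac{C^2}2\sum_{j,l}p_jp_l\langle\mu,\Lambda_j-\Lambda_l\rangle^2\\
 &=C^2\min_{t\in\R}\|A(\mu)q-tq\|_2^2\le C^2\|E(\mu)q\|_2^2,
\end{align*}
where we took $t=\theta$ in the last step. Summing over the columns gives
\[
 \sum_k\|\offdiag(\tilde Q^*A_k\tilde Q)\|_F^2\le C^2\|E(\mu)\|_F^2,
\]
and the result follows from the triangle inequality.
\end{proof}

\section{Analysis of RJD}\label{sec:analysis}

We prove two bounds on the failure probability, neither of which involves a gap. Theorem~\ref{thm:quadratic} is elementary, has a small constant, and grows quadratically with the number of eigenvalue vectors. Theorem~\ref{thm:main} grows linearly with $n$. Most of the work for the latter is in the case of two matrices, which is treated in Section~\ref{sec:pair}.

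\subsection{Preliminary results}

We start with two classical trace inequalities, associated with the names of Ky Fan and Klein, and with a standard description of the eigenvalues of a Hermitian pencil. Short proofs are included.

\begin{lemma}\label{lem:trace}
Let $\psi:\R\to\R$ be convex and differentiable.
\begin{enumerate}
\item[(i)] Every $M\in\Cx^{n\times n}$ satisfies $\sum_j\psi(\Im\lambda_j(M))\le\tr\psi(\Im M)$.
\item[(ii)] If $t\mapsto t^2-\psi(t)$ is also convex, then all Hermitian $B,X\in\Cx^{n\times n}$ satisfy
\[
 \tr\psi(B+X)\le\tr\psi(B)+\tr(\psi'(B)X)+\|X\|_F^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For an orthonormal basis of Schur vectors $u_j$ of $M$, we have $\Im\lambda_j(M)=u_j^*(\Im M)u_j$. By Jensen's inequality, $\psi(\Im\lambda_j(M))\le u_j^*\psi(\Im M)u_j$. Now sum over $j$.

(ii) The assumption gives $\psi(t)\le\psi(s)+\psi'(s)(t-s)+(t-s)^2$. Let $(s_j,u_j)$ and $(t_l,v_l)$ be the eigenpairs of $B$ and $B+X$, with orthonormal eigenvectors. Insert $s=s_j$ and $t=t_l$, multiply by $|u_j^*v_l|^2$, and sum over $j,l$.
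\end{proof}

\begin{lemma}\label{lem:pencil}
Let $\tilde A,\tilde B\in\Cx^{n\times n}$ be Hermitian. There is a finite set $Z\subset\Cx$ with the following properties.
\begin{enumerate}
\item[(i)] The points of $Z$ have at most $n(n-1)/2$ different real parts.
\item[(ii)] On every open disc disjoint from $Z$, the eigenvalues of $\tilde A+z\tilde B$ are given by holomorphic functions $\theta_1(z),\ldots,\theta_n(z)$.
\item[(iii)] If $x\in\R\setminus Z$ and $q$ is any unit eigenvector of $\tilde A+x\tilde B$ for $\theta_j(x)$, then $q^*\tilde Bq=\theta_j'(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the largest number of distinct eigenvalues of $M(z):=\tilde A+z\tilde B$ for $z\in\Cx$, and let $Z$ be the set on which there are fewer. By the Cauchy--Binet formula, applied to an $r\times n$ Vandermonde matrix,
\[
 D(z):=\det\big[\tr M(z)^{j+l}\big]_{j,l=0}^{r-1}
 =\sum_{\substack{J\subset\{1,\ldots,n\}\\ \#J=r}}\ \prod_{\substack{j,l\in J\\ j<l}}\big(\lambda_j(M(z))-\lambda_l(M(z))\big)^2 .
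\]
For $z\in Z$ all terms of the sum vanish. For $z\notin Z$ there are nonzero terms, and these are all equal. Thus, $Z$ is the zero set of the nonzero polynomial $D$, which has degree at most $r(r-1)$. Since $D\ge0$ on $\R$, its real zeros have even multiplicity and its other zeros come in conjugate pairs. This shows (i).

On a disc disjoint from $Z$, the $r$ distinct eigenvalues and their spectral projectors are holomorphic, and the multiplicities are constant~\cite[Section II.1]{Kato}. This gives (ii). If $P(t)$ is the projector for $\theta_j(t)$, then $(M(t)-\theta_j(t)I)P(t)=0$ for real $t$ near $x$. Differentiating at $t=x$ and multiplying by $P(x)$ from the left yields $P(x)\tilde BP(x)=\theta_j'(x)P(x)$, which implies (iii).
\end{proof}

From potential theory~\cite{Ransford}, we use that a continuous function which is superharmonic outside a finite set is superharmonic. We also use \emph{Harnack's inequality}: A nonnegative harmonic function $h$ on $\{|w|<\rho\}$ satisfies
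\begin{equation}\label{eq:harnack}
 h(w)\le\frac{\rho+|w|}{\rho-|w|}\,h(0).
\end{equation}
Two further consequences of the Poisson formula are needed with explicit constants. Throughout, $\partial_y$ is the derivative in the direction of the imaginary axis.

\begin{lemma}\label{lem:poisson}
Let $0<\delta<1$.
\begin{enumerate}
\item[(i)] Let $x\in\R$ and let $h$ be harmonic in a neighborhood of the disc $|z-x|\le2\delta$. Suppose that, on this disc, $h(\bar z)=-h(z)$ and $h(z)\ge0$ for $\Im z>0$. Then
\[
 \partial_yh(x)\le\frac{25}{12\,\delta}\,h(x+\iu\delta).
\]
\item[(ii)] Let $U$ be continuous, nonnegative, and superharmonic on $\{\Im z>0\}$, and let $x$ be standard Cauchy. Then $\Exp\,U(x+\iu\delta)\le U(\iu)/(1-\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Set $g(\tau):=h(x+2\delta e^{\iu\tau})$, which is nonnegative on $[0,\pi]$. Combining conjugate points in the Poisson formula gives, for $0<r<1$,
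\[
 h(x+2\delta r\iu)=\frac1{2\pi}\int_0^\pi\frac{4r(1-r^2)\sin\tau}{(1+r^2)^2-4r^2\sin^2\tau}\,g(\tau)\,d\tau .
\]
Dividing by $r$ and letting $r\to0$ shows that $2\delta\,\partial_yh(x)=\frac1{2\pi}\int_0^\pi4\sin\tau\,g(\tau)\,d\tau$. Therefore,
\[
 h(x+2\delta r\iu)\ge\frac{r(1-r^2)}{(1+r^2)^2}\,2\delta\,\partial_yh(x),
\]
and $r=1/2$ gives the claim.

(ii) Let $f$ be continuous with compact support and $0\le f(t)\le U(t+\iu\delta)$ for $t\in\R$. The Poisson extension of $f$ to $\{\Im z\ge\delta\}$ is continuous and vanishes at infinity. By the minimum principle, it is bounded by $U$. Evaluating at $\iu$ and letting $f$ increase to $U(\cdot+\iu\delta)$, we obtain
\[
 U(\iu)\ge\frac1\pi\int_\R\frac{(1-\delta)\,U(t+\iu\delta)}{t^2+(1-\delta)^2}\,dt\ge(1-\delta)\,\Exp\,U(x+\iu\delta).\qedhere
\]
\end{proof}

\subsection{Probabilistic bound with quadratic growth}

Our first bound combines Lemma~\ref{lem:det} with the union bound over pairs of eigenvalue vectors used in~\cite{HK}.

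\begin{theorem}\label{thm:quadratic}
Let $\Acal=\{A_k\}_{k=1}^d$ be a commuting family of Hermitian matrices with $m$ distinct eigenvalue vectors, and let the Hermitian matrices $E_k$ satisfy~\eqref{eq:noise} for some $\epsilon>0$. Let $\tilde Q$ be returned by Algorithm~\ref{alg:rjd} with $L$ trials for the input $\tilde A_k=A_k+E_k$. Then, for every $R>2$,
\[
 \Prob\big(\err(\tilde Q)>R\epsilon\big)\le\Big(\frac{m(m-1)}{\sqrt{2\pi}\,(R-2)}\Big)^L .
\]
\end{theorem}
\begin{proof}
Consider the $m(m-1)/2$ unit vectors $v=(\Lambda_j-\Lambda_l)/\|\Lambda_j-\Lambda_l\|_2$ with $j<l$. Almost surely, none of them is orthogonal to $\mu$. By Lemma~\ref{lem:det}, failure then implies that one of them satisfies
\begin{equation}\label{eq:badpair}
 \|E(\mu)\|_F>(R-1)\,\epsilon\,|\langle\mu,v\rangle| .
\end{equation}
Fix $v$ and write $\mu=gv+\mu_\perp$, where $g=\langle\mu,v\rangle\sim\mathcal N(0,1)$ is independent of $\mu_\perp$. We have $\|E(\mu)\|_F\le|g|\epsilon+\|E(\mu_\perp)\|_F$, so~\eqref{eq:badpair} implies $|g|<\|E(\mu_\perp)\|_F/((R-2)\epsilon)$. The density of $|g|$ is at most $\sqrt{2/\pi}$, and $\Exp\|E(\mu_\perp)\|_F^2\le\epsilon^2$. Hence, \eqref{eq:badpair} has probability at most $\sqrt{2/\pi}/(R-2)$. Summing over $v$ completes the proof.
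\end{proof}

The right-hand side of~\eqref{eq:old} is below $1$ only if $R>4$, and then the bound of Theorem~\ref{thm:quadratic} for one trial is at most $0.6\,n^2/(R-1)$. Thus, it improves~\eqref{eq:old} whenever the latter is nontrivial.

\subsection{Probabilistic bound for two matrices}\label{sec:pair}

In this section, $\tilde A,\tilde B\in\Cx^{n\times n}$ are fixed Hermitian matrices, with $Z$ and $\theta_j$ as in Lemma~\ref{lem:pencil}. For $x\in\R\setminus Z$ and a unitary matrix $Q$ that diagonalizes $\tilde A+x\tilde B$, we set
\[
 F(x):=\|\offdiag(Q^*\tilde BQ)\|_F .
\]
Lemma~\ref{lem:pencil}(iii) gives $F(x)^2=\tr\tilde B^2-\sum_j\theta_j'(x)^2$, so $F(x)$ does not depend on the choice of $Q$.

We extend this expression to the upper half-plane and replace the square by a differentiable convex function $\psi:\R\to\R$, to be chosen later:
\begin{equation}\label{eq:G}
 G_\psi(z):=\tr\psi(\tilde B)-\sum_{j=1}^n\psi(\beta_j(z)),
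\end{equation}
where
\[
 \beta_j(z):=\frac{\Im\lambda_j(\tilde A+z\tilde B)}{\Im z}\quad\text{for }\Im z>0,\qquad
 \beta_j(x):=\theta_j'(x)\quad\text{for }x\in\R\setminus Z .
\]
The next lemma shows that the single value $G_\psi(\iu)$ controls $G_\psi$ on most of the real line. It does not assume that $\tilde A,\tilde B$ nearly commute.

\begin{lemma}\label{lem:boundary}
Let $x$ be standard Cauchy. For all $t>0$ and $0<\delta<1$,
\[
 \Prob\big(G_\psi(x)>t\big)\le\frac{2n(n-1)\,\delta}{\pi}+\frac{25\,G_\psi(\iu)}{12\,\delta(1-\delta)\,t}.
\]
\end{lemma}
\begin{proof}
Define $U(z):=(\Im z)\,G_\psi(z)$ for $\Im z>0$. This function is continuous because eigenvalues depend continuously on the matrix. It is nonnegative by Lemma~\ref{lem:trace}(i), applied to $M=(\tilde A+z\tilde B)/\Im z$, for which $\Im M=\tilde B$.

Let $\mathcal D$ be an open disc disjoint from $Z$, and let $z_0\in\mathcal D$ with $\Im z_0>0$. Number the eigenvalues on $\mathcal D$ as in Lemma~\ref{lem:pencil}(ii), and let $\ell_j(s)=\alpha_js+\gamma_j$ be the tangent to $\psi$ at $\beta_j(z_0)$. The function
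\begin{equation}\label{eq:h}
 h(z):=(\Im z)\tr\psi(\tilde B)-\sum_j\big(\alpha_j\Im\theta_j(z)+\gamma_j\Im z\big)
\end{equation}
is harmonic on $\mathcal D$. Since $\ell_j\le\psi$, with equality at $\beta_j(z_0)$, we have
\begin{equation}\label{eq:touch}
 h\ge U\ge0\quad\text{on }\mathcal D\cap\{\Im z>0\},\qquad h(z_0)=U(z_0).
\end{equation}
In particular, $U(z_0)$ is at least the mean of $U$ over every sufficiently small circle around $z_0$. Thus, $U$ is superharmonic outside $Z$ and, being continuous, on the whole upper half-plane. Lemma~\ref{lem:poisson}(ii) yields
\begin{equation}\label{eq:mean}
 \Exp\,G_\psi(x+\iu\delta)\le\frac{G_\psi(\iu)}{\delta(1-\delta)} .
\end{equation}

Now fix a real $x$ with $\dist(x,Z)>2\delta$. We use~\eqref{eq:h} once more, with $z_0=x+\iu\delta$ and a disc $\mathcal D$ centered at $x$ of radius slightly larger than $2\delta$. Each $\theta_j$ is real on $\mathcal D\cap\R$, so $\theta_j(\bar z)=\overline{\theta_j(z)}$ and hence $h(\bar z)=-h(z)$. By the Cauchy--Riemann equations,
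\[
 \partial_yh(x)=\tr\psi(\tilde B)-\sum_j\ell_j(\theta_j'(x))\ge G_\psi(x).
\]
Together with~\eqref{eq:touch} and Lemma~\ref{lem:poisson}(i), this gives
\begin{equation}\label{eq:lift}
 G_\psi(x)\le\frac{25}{12\,\delta}\,h(x+\iu\delta)=\frac{25}{12}\,G_\psi(x+\iu\delta).
\end{equation}

By Lemma~\ref{lem:pencil}(i), the real points with $\dist(x,Z)\le2\delta$ are covered by $n(n-1)/2$ intervals of length $4\delta$. As the Cauchy density is at most $1/\pi$, they have total probability at most $2n(n-1)\delta/\pi$. For all other $x$, the inequality $G_\psi(x)>t$ implies $G_\psi(x+\iu\delta)>12t/25$ by~\eqref{eq:lift}. Markov's inequality and~\eqref{eq:mean} complete the proof.
\end{proof}

The obvious choice $\psi(t)=t^2$ gives $G_\psi(x)=F(x)^2$. In this case, $2G_\psi(\iu)$ is the square of Henrici's departure from normality~\cite{Henrici} of $\tilde A+\iu\tilde B$, which can be of order $n\epsilon^2$. For example, it equals $n-1$ for a Jordan block, although this matrix has distance $1$ from a normal matrix. We would thus lose a factor $\sqrt n$. To avoid the loss, we make $\psi$ affine near the eigenvalues of the unperturbed matrix $B$.

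\begin{lemma}\label{lem:psi}
Let $\tilde A=A+E_A$ and $\tilde B=B+E_B$, where $A,B,E_A,E_B$ are Hermitian, $AB=BA$, and $(\|E_A\|_F^2+\|E_B\|_F^2)^{1/2}<\epsilon$. Then there is a differentiable convex function $\psi$ such that
\begin{align}
 G_\psi(\iu)&\le5\epsilon^2,\label{eq:psi1}\\
 F(x)^2&\le G_\psi(x)+6n\epsilon F(x)\qquad\text{for all }x\in\R\setminus Z.\label{eq:psi2}
\end{align}
\end{lemma}
\begin{proof}
Set $N:=A+\iu B$ and $E:=E_A+\iu E_B$, so that $N+E=\tilde A+\iu\tilde B$ and $\|E\|_F^2=\|E_A\|_F^2+\|E_B\|_F^2<\epsilon^2$. After a unitary change of basis, we may assume that $N$ is diagonal, with $B=\diag(b_1,\ldots,b_n)$. Choose numbers $e_j>0$ with $\sum_je_j^2\le\epsilon^2$ such that the $j$th row of $E$ has Euclidean norm at most $e_j$. Define
\[
 S:=\Big\{s\in\R:\ \sum_{j=1}^n\frac{(3e_j/2)^2}{(s-b_j)^2}>1\Big\},
\]
where the sum is understood to be $+\infty$ at $b_1,\ldots,b_n$. This set is open and bounded. Because $\int_\R\min\{1,c^2/s^2\}\,ds=4c$ for $c>0$, its measure satisfies
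\begin{equation}\label{eq:S}
 |S|\le\sum_j\int_\R\min\Big\{1,\frac{(3e_j/2)^2}{(s-b_j)^2}\Big\}\,ds=6\sum_je_j\le6\sqrt n\,\epsilon .
\end{equation}
We set
\[
 \chi(t):=\int_S|t-s|\,ds,\qquad \psi(t):=t^2-\chi(t).
\]
Then $\chi'(t)=|S\cap(-\infty,t)|-|S\cap(t,\infty)|$. It follows that $\chi$ and $\psi$ are both differentiable and convex, that $|\chi'|\le|S|$, and that $\psi$ is affine on each connected component of $S$.

We first prove~\eqref{eq:psi2}. Let $q_1,\ldots,q_n$ be orthonormal eigenvectors of $\tilde A+x\tilde B$ for $\theta_1(x),\ldots,\theta_n(x)$. By Lemma~\ref{lem:pencil}(iii), $\beta_j:=\beta_j(x)=q_j^*\tilde Bq_j$. The numbers $\sigma_j:=\|(\tilde B-\beta_jI)q_j\|_2$ therefore satisfy $\sum_j\sigma_j^2=F(x)^2$. Expanding $q_j$ in eigenvectors of $\tilde B$ and using $|\chi'|\le|S|$ shows that $\|(\chi(\tilde B)-\chi(\beta_j)I)q_j\|_2\le|S|\sigma_j$. Hence,
\[
 F(x)^2-G_\psi(x)=\sum_jq_j^*\big(\chi(\tilde B)-\chi(\beta_j)I\big)q_j\le|S|\sum_j\sigma_j\le|S|\sqrt n\,F(x),
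\]
and~\eqref{eq:psi2} follows from~\eqref{eq:S}.

To prove~\eqref{eq:psi1}, we consider $N+wE$ for complex $w$ with $|w|<3/2$. We claim that every eigenvalue $\lambda$ of this matrix satisfies $\Im\lambda\in S$. This is clear if $\Im\lambda$ equals some $b_j$. Otherwise, let $v$ be a unit eigenvector. The $j$th row of $(\lambda I-N)v=wEv$ gives $|\Im\lambda-b_j|\,|v_j|<3e_j/2$. Dividing by $|\Im\lambda-b_j|$, squaring, and summing over $j$ proves the claim.

The open set $\Omega:=\{\lambda\in\Cx:\Im\lambda\in S\}$ is a disjoint union of horizontal strips, one for each component of $S$. If $\psi(s)=\alpha s+\gamma$ on a component, we define $f(\lambda):=\alpha\lambda+\iu\gamma$ on its strip. Then $f$ is holomorphic on $\Omega$ and $\Im f(\lambda)=\psi(\Im\lambda)$. By the claim and the holomorphic functional calculus, $f(N+wE)$ depends holomorphically on $w$. Consequently,
\[
 \Psi(w):=\sum_j\psi\big(\Im\lambda_j(N+wE)\big)=\Im\tr f(N+wE)
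\]
is harmonic for $|w|<3/2$.

Let $X(w):=\Im(wE)$, so that $\Im(N+wE)=B+X(w)$, and define
\[
 g(w):=\tr\psi(B)+\tr\big(\psi'(B)X(w)\big)+\|X(w)\|_F^2-\Psi(w).
\]
The two parts of Lemma~\ref{lem:trace} give
\[
 g(w)\ge\tr\psi(B+X(w))-\Psi(w)\ge0 .
\]
Since $B+X(1)=\tilde B$, the first of these inequalities shows that $g(1)\ge G_\psi(\iu)$. Moreover, $g(0)=0$. The term $\tr(\psi'(B)X(w))$ is real-linear in $w$, and
\[
 \|X(w)\|_F^2=\tfrac12|w|^2\|E\|_F^2-\tfrac12\Re\big(w^2\tr E^2\big).
\]
Therefore, the function
\[
 h(w):=g(w)+\tfrac12\big(\tfrac94-|w|^2\big)\|E\|_F^2
\]
is harmonic and nonnegative for $|w|<3/2$. Harnack's inequality~\eqref{eq:harnack} gives $h(1)\le5h(0)$, that is,
\[
 g(1)+\tfrac58\|E\|_F^2\le\tfrac{45}8\|E\|_F^2 .
\]
Thus, $G_\psi(\iu)\le g(1)\le5\|E\|_F^2\le5\epsilon^2$, which completes the proof.
\end{proof}

The two lemmas combine to a bound that is linear in $n$.

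\begin{theorem}\label{thm:pair}
Let $\tilde A=A+E_A$ and $\tilde B=B+E_B$, where $A,B,E_A,E_B\in\Cx^{n\times n}$ are Hermitian, $AB=BA$, and $(\|E_A\|_F^2+\|E_B\|_F^2)^{1/2}\le\epsilon$. Let $x$ be standard Cauchy and let $Q$ be any unitary matrix that diagonalizes $\tilde A+x\tilde B$. Then, for every $T>0$,
\[
 \Prob\big(\|\offdiag(Q^*\tilde BQ)\|_F>T\big)\le\frac{9n\epsilon}{T}.
\]
\end{theorem}
\begin{proof}
The bound is continuous in $\epsilon$, so it suffices to treat the case of strict inequality $(\|E_A\|_F^2+\|E_B\|_F^2)^{1/2}<\epsilon$. We may also assume $n\ge2$ and $T>9n\epsilon$, as there is nothing to prove otherwise. Almost surely $x\notin Z$, and then the norm in question equals $F(x)$.

Take $\psi$ from Lemma~\ref{lem:psi}. If $F(x)>T$, then $6n\epsilon<2F(x)/3$, and~\eqref{eq:psi2} gives $G_\psi(x)>T^2/3$. By Lemma~\ref{lem:boundary} and~\eqref{eq:psi1},
\[
 \Prob\big(F(x)>T\big)\le\frac{2n(n-1)\,\delta}{\pi}+\frac{125\,\epsilon^2}{4\,\delta(1-\delta)\,T^2}
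\]
for every $0<\delta<1$. We choose $\delta=7\epsilon/(nT)$. Then $\delta<1/n^2<1/(n+1)$, so that $n/(1-\delta)\le n+1$, and we obtain
\[
 \Prob\big(F(x)>T\big)\le\Big(\frac{14}{\pi}(n-1)+\frac{125}{28}(n+1)\Big)\frac\epsilon T\le\frac{9n\epsilon}T,
\]
because $14/\pi$ and $125/28$ are both smaller than $9/2$.
\end{proof}

\subsection{Probabilistic bound with linear growth}

We can now prove the main result. Treating the matrices $\tilde A_k$ one at a time would introduce a dependence on $d$. Instead, we measure the error of $\tilde Q$ on a second, independent linear combination, which appears only in the proof.

\begin{theorem}\label{thm:main}
Let $\Acal=\{A_k\}_{k=1}^d$ be a commuting family of Hermitian $n\times n$ matrices, and let the Hermitian matrices $E_k$ satisfy $(\|E_1\|_F^2+\cdots+\|E_d\|_F^2)^{1/2}\le\epsilon$ for some $\epsilon>0$. Let $\tilde Q$ be returned by Algorithm~\ref{alg:rjd} with $L$ trials for the input $\tilde A_k=A_k+E_k$. Then, for every $R>0$,
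\[
 \Prob\Big(\Big(\sum_{k=1}^d\big\|\offdiag(\tilde Q^*\tilde A_k\tilde Q)\big\|_F^2\Big)^{1/2}\le R\epsilon\Big)\ge1-\Big(\frac{94\,n}{R}\Big)^L .
\]
\end{theorem}
\begin{proof}
Let $\mu$ be the random vector used by the algorithm. Let $\nu\sim\mathcal N(0,I_d)$ and let $\phi$ be uniformly distributed on $(-\pi/2,\pi/2)$, such that $\mu,\nu,\phi$ are independent. Define
\[
 \xi:=\mu\cos\phi-\nu\sin\phi,\qquad \eta:=\mu\sin\phi+\nu\cos\phi,\qquad x:=\tan\phi .
\]
By the rotation invariance of the Gaussian distribution, $\xi,\eta,x$ are independent, with $\xi,\eta\sim\mathcal N(0,I_d)$. The variable $x$ is standard Cauchy. Since $\mu=(\xi+x\eta)\cos\phi$, the matrix $\tilde Q$ diagonalizes $\tilde A(\xi)+x\tilde A(\eta)$. Since $\tilde Q^*\tilde A(\mu)\tilde Q$ is diagonal, we also have
\begin{equation}\label{eq:Y}
 Y:=\big\|\offdiag(\tilde Q^*\tilde A(\eta)\tilde Q)\big\|_F=\cos\phi\,\big\|\offdiag(\tilde Q^*\tilde A(\nu)\tilde Q)\big\|_F .
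\end{equation}
With $s:=R\epsilon$, we will bound $\Exp[1-e^{-Y^2/s^2}]$ from above using the first expression in~\eqref{eq:Y}, and from below using the second.

For the upper bound, we condition on $\xi,\eta$ and apply Theorem~\ref{thm:pair} to the commuting matrices $A(\xi),A(\eta)$ with the perturbations $E(\xi),E(\eta)$. As $\Exp\|E(\xi)\|_F^2=\Exp\|E(\eta)\|_F^2\le\epsilon^2$, this gives
\[
 \Prob(Y>T)\le\frac{9n}{T}\,\Exp\Big[\big(\|E(\xi)\|_F^2+\|E(\eta)\|_F^2\big)^{1/2}\Big]\le\frac{9\sqrt2\,n\epsilon}{T}
\]
for every $T>0$. Hence,
\begin{equation}\label{eq:upper}
 \Exp\big[1-e^{-Y^2/s^2}\big]=\int_0^\infty\frac{2T}{s^2}\,e^{-T^2/s^2}\,\Prob(Y>T)\,dT\le\frac{9\sqrt{2\pi}\,n}{R}.
\end{equation}

For the lower bound, we condition on $\mu$, which fixes $\tilde Q$. Let $\Gamma\in\R^{d\times d}$ be the Gram matrix of the matrices $\offdiag(\tilde Q^*\tilde A_k\tilde Q)$ with respect to the real part of the Frobenius inner product. Then $\Gamma$ is positive semidefinite, $\tr\Gamma=\err(\tilde Q)^2$, and $Y^2=\cos^2\phi\cdot\nu^T\Gamma\nu$. If $\mu$ is such that $\err(\tilde Q)>s$, then
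\[
 \Exp_\nu\,e^{-Y^2/s^2}=\det\Big(I+\frac{2\cos^2\phi}{s^2}\,\Gamma\Big)^{-1/2}\le(1+2\cos^2\phi)^{-1/2}=\Big(\frac{1+x^2}{3+x^2}\Big)^{1/2},
\]
where we used that $\det(I+M)\ge1+\tr M$ for positive semidefinite $M$. By Jensen's inequality, the expectation of the right-hand side is at most
\[
 \Big(\frac1\pi\int_\R\frac{dx}{3+x^2}\Big)^{1/2}=3^{-1/4}.
\]
It follows that
\begin{equation}\label{eq:lowerY}
 \Exp\big[1-e^{-Y^2/s^2}\big]\ge(1-3^{-1/4})\,\Prob\big(\err(\tilde Q)>R\epsilon\big).
\end{equation}
Combining~\eqref{eq:upper} and~\eqref{eq:lowerY} completes the proof, because $9\sqrt{2\pi}/(1-3^{-1/4})<22.56/0.2401<94$.
\end{proof}

In particular, $L=\lceil\log_2(1/p)\rceil$ trials give $\err(\tilde Q)\le188\,n\epsilon$ with probability at least $1-p$, for any $0<p<1$. We have not tried to optimize the constant $94$. For $m$ up to about $200$ and large $R$, Theorem~\ref{thm:quadratic} gives the smaller bound.

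\section{Worst-case failure probability of RJD}\label{sec:lower}

In this section, we show that Theorem~\ref{thm:main} is optimal in $n$, $R$, and $L$ simultaneously, apart from the value of the constant $94$. We place the eigenvalue vectors on a circle in such a way that $\lfloor n^2/4\rfloor$ collisions occur at equally spaced directions $\mu$, and we spread the perturbation evenly over these collisions.

\begin{theorem}\label{thm:lower}
Let $n,d\ge2$ and $\kappa:=\lfloor n^2/4\rfloor$. There are real diagonal $n\times n$ matrices $A_1,\ldots,A_d$ and real symmetric matrices $W_1,\ldots,W_d$ with $\sum_k\|W_k\|_F^2=1$ that have the following property. If $\tilde Q$ is returned by Algorithm~\ref{alg:rjd} with $L$ trials for the input $\tilde A_k=A_k+\epsilon W_k$, then, for every $R>0$,
\[
 \lim_{\epsilon\downarrow0}\Prob\big(\err(\tilde Q)>R\epsilon\big)=\Big(\frac2\pi\arcsin\min\Big\{1,\frac{\sqrt\kappa}{R}\Big\}\Big)^L\ge\min\Big\{1,\frac{0.3\,n}{R}\Big\}^L .
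\]
\end{theorem}
\begin{proof}
We set $A_k=W_k=0$ for $k>2$, which reduces the statement to $d=2$. Let $p=\lfloor n/2\rfloor$, so that $\kappa=p(n-p)$, and define
\[
 \alpha_j:=\frac{\pi(j-1/2)}{\kappa}\quad(1\le j\le p),\qquad \alpha_l:=\frac{\pi p\,(l-p-1)}{\kappa}\quad(p<l\le n).
\]
These are $n$ distinct numbers in $[0,\pi)$. For $j\le p<l$, the sums $\omega_{jl}:=\alpha_j+\alpha_l$ take each of the values $\pi(r-1/2)/\kappa$, $r=1,\ldots,\kappa$, exactly once. Let $A_1,A_2$ be the diagonal matrices with the eigenvalue vectors $\Lambda_j=(\cos2\alpha_j,\sin2\alpha_j)^T$, $j=1,\ldots,n$. For $j\le p<l$, consider the orthonormal vectors
\[
 u_{jl}:=(-\sin\omega_{jl},\cos\omega_{jl})^T,\qquad v_{jl}:=(\cos\omega_{jl},\sin\omega_{jl})^T,
\]
and note that $\Lambda_j-\Lambda_l=2\sin(\alpha_j-\alpha_l)\,u_{jl}$. Writing $w_{jl}\in\R^2$ for the vector of the $(j,l)$ entries of $W_1,W_2$, we set $w_{jl}=w_{lj}=v_{jl}/\sqrt{2\kappa}$ for $j\le p<l$. All other entries are zero. Then $\|W_1\|_F^2+\|W_2\|_F^2=1$.

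Write $\mu=\|\mu\|_2(\cos\phi,\sin\phi)^T$, with $\phi$ uniformly distributed on $[0,2\pi)$. Almost surely, the eigenvalues of $A(\mu)$ are simple. We fix such a $\mu$ and let $\epsilon\to0$. Up to the order and the phases of its columns, which do not affect the error, first-order perturbation theory~\cite[Section II.2]{Kato} gives $\tilde Q=I+\epsilon K+\Ocal(\epsilon^2)$. Here, $K$ is skew-symmetric with $K_{jl}=\langle\mu,w_{jl}\rangle/\langle\mu,\Lambda_l-\Lambda_j\rangle$ for $j\ne l$. The vector of the $(j,l)$ entries of $\tilde Q^*\tilde A_1\tilde Q$ and $\tilde Q^*\tilde A_2\tilde Q$ is therefore
\[
 \epsilon\Big(w_{jl}-\frac{\langle\mu,w_{jl}\rangle}{\langle\mu,\Lambda_j-\Lambda_l\rangle}(\Lambda_j-\Lambda_l)\Big)+\Ocal(\epsilon^2),\qquad j\ne l .
\]
The vector in parentheses vanishes if $w_{jl}=0$. For $j\le p<l$, it equals $(v_{jl}-\cot(\phi-\omega_{jl})u_{jl})/\sqrt{2\kappa}$ and has squared norm $1/(2\kappa\sin^2(\phi-\omega_{jl}))$. Summing over all off-diagonal entries, we get
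\[
 \lim_{\epsilon\downarrow0}\frac{\err(\tilde Q)^2}{\epsilon^2}=\frac1\kappa\sum_{r=1}^\kappa\frac1{\sin^2\big(\phi-\pi(r-1/2)/\kappa\big)}=\frac{\kappa}{\cos^2(\kappa\phi)},
\]
where the last equality follows from the expansion $1/\sin^2t=\sum_{j\in\mathbb Z}(t-\pi j)^{-2}$.

Thus, $\err(\tilde Q)/\epsilon$ converges almost surely to $\sqrt\kappa/|\cos(\kappa\phi)|$. This limit has a continuous distribution, so the failure probability converges to
\[
 \Prob\big(|\cos(\kappa\phi)|<\sqrt\kappa/R\big)=\frac2\pi\arcsin\min\Big\{1,\frac{\sqrt\kappa}R\Big\}.
\]
This equals $1$ for $R\le\sqrt\kappa$ and is at least $2\sqrt\kappa/(\pi R)$ otherwise. The stated inequality follows from $\kappa\ge2n^2/9$ and $2\sqrt2/(3\pi)>0.3$.
\end{proof}

For $R\le\sqrt\kappa\approx n/2$, the limit in Theorem~\ref{thm:lower} equals $1$ for every $L$. Hence, repeated trials cannot remove the factor $n$ from the error of Algorithm~\ref{alg:rjd}. The example also shows that assuming a gap would not help, since its eigenvalue vectors stay fixed while $\epsilon\to0$.

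\section{Application to normal matrices}\label{sec:normal}

Any $\tilde N\in\Cx^{n\times n}$ can be written as $\tilde N=\tilde A_1+\iu\tilde A_2$ with Hermitian $\tilde A_1,\tilde A_2$, and these two matrices commute if and only if $\tilde N$ is normal. The method RandDiag from~\cite{HKnormal} amounts to applying one trial of Algorithm~\ref{alg:rjd} to $\tilde A_1,\tilde A_2$. The following result replaces the failure probability $12n^{3.5}/(\sqrt\pi(R-1))$ from~\cite[Corollary 3]{HKnormal}.

\begin{corollary}
Let $\tilde N=N+E\in\Cx^{n\times n}$, where $N$ is normal and $E\ne0$, and let $\tilde Q$ be the unitary matrix computed by RandDiag for $\tilde N$. Then, for every $R>0$,
\[
 \Prob\big(\|\offdiag(\tilde Q^*\tilde N\tilde Q)\|_F>R\|E\|_F\big)\le\frac{26\,n}{R}.
\]
For $n\ge2$, the supremum of this probability over all $N$ and $E$ is at least $\min\{1,0.3\,n/R\}$.
\end{corollary}
\begin{proof}
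Write $N=A_1+\iu A_2$ and $E=E_1+\iu E_2$ with Hermitian $A_k,E_k$. Then $A_1A_2=A_2A_1$, $\epsilon:=\|E\|_F=(\|E_1\|_F^2+\|E_2\|_F^2)^{1/2}$, and $\|\offdiag(\tilde Q^*\tilde N\tilde Q)\|_F=\err(\tilde Q)$. If $\err(\tilde Q)>R\epsilon$, then $\|\offdiag(\tilde Q^*\tilde A_k\tilde Q)\|_F>R\epsilon/\sqrt2$ for $k=1$ or $k=2$. Both $\mu_1/\mu_2$ and $\mu_2/\mu_1$ are standard Cauchy, so each of these two events has probability at most $9\sqrt2\,n/R$ by Theorem~\ref{thm:pair}. The upper bound follows from $18\sqrt2<26$, and the lower bound from Theorem~\ref{thm:lower} with $d=2$.
\end{proof}

The experiments in~\cite{HKnormal} show errors that grow roughly like $n^2$. This does not conflict with the corollary: They report absolute errors caused by round-off, without dividing by the norm of the perturbation, which itself grows with $n$.

\section{Conclusion}

We have shown that one trial of RJD amplifies the input error by more than a factor $R$ with a worst-case probability of order $\min\{1,n/R\}$, for any number $d\ge2$ of matrices. The upper bound holds for all eigenvalue configurations and all noise levels, and the lower bound is attained by two real matrices with an arbitrarily small perturbation. A guarantee that is sublinear in $n$ thus requires a different algorithm or further assumptions on the input. Our lower bound does not cover the deflation-based variant of RJD from~\cite{HK}, and we do not know whether that variant admits such a guarantee.

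\end{document}
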